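\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\title[Canonical divisors and inseparable base change]
{A short proof of Tanaka's theorem on canonical divisors
and inseparable base change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G17, 14E30.}
\keywords{imperfect field, canonical divisor, purely inseparable base change}
\newcommand{\reg}{{\operatorname{reg}}}
\newcommand{\red}{{\operatorname{red}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kp}{k^{p^{-\infty}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

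\begin{document}

\begin{abstract}
Consider a normal variety $X$ over an imperfect field, and the
normalization $f:Y\to X$ of its reduced base change to the perfect
closure. Tanaka proved that $f^*K_X-K_Y$ is linearly equivalent to an
effective divisor, and that this divisor detects geometric normality
when the ground field is algebraically closed in $K(X)$. We give a short
proof in which one explicit formula defines the divisor. It uses no
induction on field extensions, no conductor formula and no foliations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a field $k$ of characteristic $p>0$ with perfect closure $\kp$.
A regular variety $X$ over $k$ can acquire singularities, and even
nilpotents, over $\kp$. To apply the geometry of varieties over perfect
fields, one passes to the normalization $Y$ of $(X\otimes_k\kp)_{\red}$,
and one then has to compare $K_Y$ with $K_X$. The aim of this paper is a
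direct proof of the following comparison, due to Tanaka.

\begin{thm}[Main theorem, Theorem~\ref{main}]\label{intro-main}
Suppose that $X$ is a regular $k$-variety and that $k$ is algebraically
closed in $K(X)$. Write $f:Y\to X$ for the normalization of
$(X\otimes_k\kp)_{\red}$, with its morphism to $X$. Then $Y$ carries an
effective $\Z$-divisor $C$ which satisfies
$$(\omega_{Y/\kp}\otimes\MO_Y(C))|_{Y_{\reg}}
\simeq f^*\omega_{X/k}|_{Y_{\reg}}$$
and which is zero exactly when $X$ is geometrically normal over $k$.
\end{thm}

This is \cite[Theorem~1.1]{Tan18}. We prove it in the more general form
of \cite[Theorem~4.2]{Tan18}, where $X$ is only normal. We assume neither
that $X$ is proper nor that $[k:k^p]$ is finite.

\medskip
\textbf{Idea of the proof:}
The variety $Y$ has a model $Z$ over a finite purely inseparable
extension $\ell$ of $k$. Put $F=K(X)$ and $L=K(Z)=F\ell$. By duality for
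the finite morphism $Z\to X$, we are looking for a nonzero $\MO_Z$-linear
map $\sHom_{\MO_X}(\MO_Z,\MO_X)\to\MO_Z$. We take
$$\varphi\longmapsto\sum_i a_i\,\varphi(b_i),\qquad a_i,b_i\in\ell.$$
Such a map has no poles, because the $a_i$ and $b_i$ are constants. It is
nonzero and $\MO_Z$-linear as soon as $t=\sum a_i\otimes b_i$ is nonzero
in $L\otimes_FL$ and is killed by $a\otimes1-1\otimes a$ for all
$a\in\ell$. These differences generate a nilpotent ideal, so \emph{a
longest nonzero product of them} is such a $t$. This constructs $C$.

The same formula gives the non-vanishing. The values of the map lie in
the subring $\MO_X[\ell]$ of $\MO_Z$, and this settles the geometrically
reduced case. In the other case a dimension count gives two independent
choices of $t$, so that $C$ moves in a pencil.

\medskip
\textbf{Related results:}
The subject begins with Tate's genus change theorem for curves
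\cite{Tate}; see also \cite{Sch09}. In higher dimension we know of two
earlier approaches, and both factor the base change into steps.

Tanaka \cite{Tan18}, building on \cite[Lemma~1.3]{Sch10}, constructs a
tower of varieties by repeatedly making a base change of degree $p$,
normalizing, and enlarging the ground field. He applies the conductor
formula at each stage, and proves the non-vanishing by a second induction
on a compactification of $X$. This approach is developed further in
\cite[Section~3]{Tan21}.

Patakfalvi and Waldron \cite{PW} spread $X$ out to a fibration over a
perfect field and reduce to extensions of height one. They then use the
correspondence with foliations and the canonical bundle formula for a
quotient by a foliation, and embed the foliation in a trivial bundle.
They obtain the stronger conclusion that $C$ can be taken divisible by
$p-1$. For projective $X$ and extensions of height one, Ji and Waldron
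\cite{JW} refine this to a linear system whose movable part detects
non-reducedness. A recent account is in \cite[Section~2]{CWZ}.

The proof below treats the whole extension at once. It shares with
\cite{Tan18} the standard reduction to a finite extension and the formal
properties of dualizing sheaves. Two further ideas are borrowed. That
non-reducedness should make $C$ move is the insight of \cite{JW},
although our proof of it is different. The pairing of a relative
dualizing module with the annihilator of the diagonal ideal is classical
in the theory of the Noether different and of traces \cite{SS,Stacks}.
What we add is the observation that this annihilator contains nonzero
tensors with \emph{constant} entries, together with the count of such
tensors in Proposition~\ref{field}.

The proof of the main theorem is complete at the end of
Theorem~\ref{main}. Section~\ref{s-div} is a supplement, which recovers
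the factor $p-1$ of \cite{PW} from the same formula.

\section{Preliminaries}

\subsection{Notation}

A \emph{variety} over a field is an integral separated scheme of finite
type over it. We write $K(X)$ for the function field of a variety $X$ and
$X_{\reg}$ for its regular locus. Throughout, $k$ has characteristic
$p>0$. A $k$-variety $X$ is geometrically reduced (resp.\ geometrically
normal) if and only if $X\otimes_k\kp$ is reduced (resp.\ normal)
\cite[4.6.1, 6.7.7]{EGA}. The first condition is equivalent to the
reducedness of $K(X)\otimes_k\kp$.

The normalization of a normal variety $X$ in a purely inseparable
extension of $K(X)$ maps homeomorphically onto $X$. A Weil divisor is
pulled back along such a morphism by pulling back over $X_{\reg}$, whose
complement has codimension at least two, and taking the closure. This
preserves linear equivalence and takes nonzero effective divisors to
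nonzero effective divisors. These remarks apply to the morphisms $f$, $g$
and $\pi$ below.

\subsection{Descent to a finite extension}

The next lemma is standard (cf.\ \cite[Section~2.1]{JW}).

\begin{lem}\label{model}
Let $X$ be a normal $k$-variety and $Y$ the normalization of
$(X\otimes_k\kp)_{\red}$. There are a finite subextension $\ell/k$ of
$\kp/k$, a normal $\ell$-variety $Z$ and a finite surjective
$\ell$-morphism $Z\to X\otimes_k\ell$ whose base change to $\kp$ is
$Y\to X\otimes_k\kp$. Moreover:
\begin{enumerate}
\item $K(Y)=K(Z)\otimes_\ell\kp$, and hence $K(Z)\cap\kp=\ell$.
\item The map $\theta:K(X)\otimes_k\ell\to K(Z)$ is surjective. It is
injective if and only if $X$ is geometrically reduced.
\end{enumerate}
\end{lem}

\begin{proof}
The finite morphism $Y\to X\otimes_k\kp$ is of finite presentation, so it
comes from a finite morphism $Z\to X\otimes_k\ell$ for some finite
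subextension $\ell$ \cite[8.8.2, 8.10.5]{EGA}. As $Y\to Z$ is faithfully
flat, $Z$ is integral and normal. Taking fibers over the generic point of
$X$ gives (1). It also identifies $\theta\otimes_\ell\kp$ with the
quotient map
$$K(X)\otimes_k\kp\longrightarrow(K(X)\otimes_k\kp)_{\red}=K(Y),$$
and (2) follows.
\end{proof}

\subsection{Standard facts on dualizing sheaves}

For a variety $\alpha:X\to\Spec k$ of dimension $d$, the dualizing sheaf
$\omega_{X/k}$ is $\mathcal H^{-d}(\alpha^!k)$, the lowest cohomology
sheaf of the dualizing complex. If $X$ is normal, it is reflexive of rank
one and invertible on $X_{\reg}$, and $K_X$ is defined by
$\MO_X(K_X)\simeq\omega_{X/k}$. We use three formal properties.
\begin{enumerate}
\item[(D1)] For a finite surjective morphism $g:Z\to X$ of $k$-varieties,
$g_*\omega_{Z/k}\simeq\sHom_{\MO_X}(g_*\MO_Z,\omega_{X/k})$ as
$g_*\MO_Z$-modules.
\item[(D2)] For a finite extension $\ell/k$ and an $\ell$-variety $Z$, we
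have $\omega_{Z/\ell}\simeq\omega_{Z/k}$.
\item[(D3)] The dualizing sheaf of a Cohen--Macaulay variety commutes
with extension of the ground field.
\end{enumerate}
The first two are duality for the finite morphisms $g$ and
$\Spec\ell\to\Spec k$ \cite[Ch.~III, \S6 and Theorem~8.7]{RD}, where
for (D2) one notes that $\Hom_k(\ell,k)\simeq\ell$. The third is
\cite[Theorem~3.6.1]{Conrad}.

\section{The field theoretic part of the proof}\label{s-field}

In this section $F/k$ is any field extension, $\ell/k$ is a finite purely
inseparable extension, and $L=F\ell$ is their compositum. We view
$L\otimes_FL$ as an $L$-algebra through the first factor, and put
$$\delta(x):=x\otimes1-1\otimes x\in L\otimes_FL\qquad(x\in L).$$
Let $A$ be the image of $\ell\otimes_k\ell$ in $L\otimes_FL$. It is a
finite-dimensional $\ell$-subalgebra. Let $\m$ be the ideal of $A$
generated by the $\delta(a)$ with $a\in\ell$, and define the
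$\ell$-vector space
$$V:=\{t\in A\mid\m t=0\}.$$

\begin{prop}\label{field}
With this notation, the following hold.
\begin{enumerate}
\item $V\neq0$.
\item If $F\cap\ell=k$ and $\dim_\ell V=1$, then $F\otimes_k\ell\to L$ is
bijective.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For $a\in\ell$ and $e\gg0$ we have
$\delta(a)^{p^e}=\delta(a^{p^e})=0$. So $\m$ is nilpotent, and the last
nonzero term of $A\supset\m\supset\m^2\supset\cdots$ lies in $V$.

(2) We first check that the $L$-algebra homomorphism
$$\mu:L\otimes_\ell A\to L\otimes_FL,\qquad c\otimes u\mapsto cu,$$
is injective. As $\m$ is nilpotent, a nonzero kernel would contain a
nonzero element killed by $\m$. Expanding in a basis of $L$ over $\ell$,
we see that such an element lies in $L\otimes_\ell V$. Since
$\dim_\ell V=1$, it has the form $c\otimes t$ with $c\neq0$ and $t\neq0$.
But then $\mu(c\otimes t)=ct\neq0$. Hence $\mu$ is injective, and
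$\dim_\ell A\leq n:=[L:F]$.

Choose $b_1,\dots,b_n\in\ell$ which form a basis of $L$ over $F$. The
elements $1\otimes b_i$ lie in $A$ and form an $L$-basis of
$L\otimes_FL$. By the inequality, they also form an $\ell$-basis of $A$.
Given $b\in\ell$, write $b=\sum c_ib_i$ with $c_i\in F$. The $c_i$ are
the coordinates of $1\otimes b\in A$ in this basis, so they lie in
$F\cap\ell=k$. Thus $[\ell:k]\leq n$, and the surjection
$F\otimes_k\ell\to L$ is bijective.
\end{proof}

The space $\Hom_F(L,F)$ is one-dimensional over $L$, for the action
$(x\varphi)(y)=\varphi(xy)$. To $t=\sum a_i\otimes b_i\in L\otimes_FL$ we
attach the map
$$\tau_t:\Hom_F(L,F)\to L,\qquad
\tau_t(\varphi):=(\mathrm{id}\otimes\varphi)(t)=\sum a_i\varphi(b_i).$$
Clearly $\tau_t$ depends $L$-linearly on $t$.

\begin{lem}\label{tau}
If $0\neq t\in V$, then $\tau_t$ is an isomorphism of $L$-vector spaces.
\end{lem}

\begin{proof}
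The $x\in L$ with $(1\otimes x)t=(x\otimes1)t$ form a subring. It
contains $F$ and $\ell$, so it is $L$. Therefore
$$\tau_t(x\varphi)=\tau_{(1\otimes x)t}(\varphi)
=\tau_{(x\otimes1)t}(\varphi)=x\,\tau_t(\varphi)\qquad(x\in L).$$
Write $t=\sum a_i\otimes b_i$ with $(b_i)$ a basis of $L$ over $F$. Then
$\tau_t$ takes the values $a_i$ on the dual basis, so $\tau_t\neq0$. Its
source and target are both one-dimensional.
\end{proof}

\section{Main theorem: construction and non-vanishing of the divisor}
\label{s-main}

We can now prove the main theorem. When $X$ is regular, restricting the
linear equivalence below to $Y_{\reg}$ gives Theorem~\ref{intro-main}.

\begin{thm}\label{main}
Suppose that $X$ is a normal $k$-variety, and write $f:Y\to X$ for the
normalization of $(X\otimes_k\kp)_{\red}$, with its morphism to $X$. Then
$$K_Y+C\sim f^*K_X$$
for an effective $\Z$-divisor $C$ on $Y$. One can take $C=0$ if $X$ is
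geometrically normal, and $C\neq0$ in each of the following cases.
\begin{enumerate}
\item[(a)] $X$ is geometrically reduced and is not geometrically normal.
\item[(b)] $k$ is algebraically closed in $K(X)$, and $X$ is not
geometrically reduced.
\end{enumerate}
\end{thm}

\begin{proof}
If $X$ is geometrically normal, then $Y=X\otimes_k\kp$, and (D3) for
$X_{\reg}$ gives $K_Y\sim f^*K_X$. In general, take $\ell$ and $Z$ from
Lemma~\ref{model}, and factor $f$ as
$$Y=Z\otimes_\ell\kp\xrightarrow{\ \pi\ }Z\xrightarrow{\ g\ }X.$$
By Lemma~\ref{model}(2), Section~\ref{s-field} applies to $F:=K(X)$ and
$L:=K(Z)$. Below, $\Spec R$ is an arbitrary non-empty affine open subset
of $X$, and $\Spec S$ is its inverse image in $Z$.

\medskip
\textbf{Step 1:}
\emph{Each nonzero $t\in V$ defines an effective divisor $C_t$ on $Z$
with $K_Y+\pi^*C_t\sim f^*K_X$.}

Let $\mathcal M$ be the coherent $\MO_Z$-module with
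$g_*\mathcal M=\sHom_{\MO_X}(g_*\MO_Z,\MO_X)$. Its generic stalk is
$\Hom_F(L,F)$, and its sections over $\Spec S$ are the $\varphi$ in this
stalk with $\varphi(S)\subset R$. Since $t\in A$, we can write
$t=\sum a_i\otimes b_i$ with $a_i,b_i\in\ell\subset S$. For every such
section $\varphi$ we get
\begin{equation}\label{values}
\tau_t(\varphi)=\sum a_i\varphi(b_i)\in R[\ell]\subset S.
\end{equation}
By Lemma~\ref{tau}, $\tau_t$ therefore maps $\mathcal M$ isomorphically
onto a nonzero ideal sheaf $\mathcal I_t\subset\MO_Z$. Let $C_t$ be the
effective divisor with $\mathcal I_t=\MO_Z(-C_t)$ in codimension one.
Over $X_{\reg}$, where $\omega_{X/k}$ is invertible, (D1) and (D2) give
$$\omega_{Z/\ell}\simeq\mathcal M\otimes g^*\omega_{X/k}
\simeq\mathcal I_t\otimes g^*\omega_{X/k}.$$
Hence $K_Z+C_t\sim g^*K_X$. Finally $K_Y\sim\pi^*K_Z$, by (D3) for
$Z_{\reg}$. This completes Step~1.

As $V\neq0$ by Proposition~\ref{field}(1), the existence of $C$ is
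proved. It remains to find $t$ with $C_t\neq0$ in cases (a) and (b).

\medskip
\textbf{Step 2:}
\emph{In case \textup{(a)}, every $C_t$ is nonzero.}

By Lemma~\ref{model}(2), $R[\ell]=R\otimes_k\ell$, which is a free
$R$-module. Suppose that $C_t=0$. Then \eqref{values} gives
$S_{\mathfrak p}=R[\ell]_{\mathfrak p}$ for each prime $\mathfrak p$ of
height one in $R$. A finite free module over a noetherian normal domain
is the intersection of its localizations at these primes, so
$S=R\otimes_k\ell$. Thus $Z=X\otimes_k\ell$, and $X\otimes_k\kp=Y$ is
normal. This contradicts (a).

\medskip
\textbf{Step 3:}
\emph{In case \textup{(b)}, some $C_t$ is nonzero.}

Here $F\cap\ell=k$, and $F\otimes_k\ell\to L$ is not injective by
Lemma~\ref{model}(2). So Proposition~\ref{field} provides $t,t'\in V$
which are linearly independent over $\ell$. If $C_t\neq0$ there is
nothing more to prove, so assume $C_t=0$. By Lemma~\ref{tau},
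$\tau_{t'}=h\tau_t$ for some $h\in L$. For all $c\in\ell$ we have
$(h-c)\tau_t=\tau_{t'-ct}\neq0$. Hence $h\notin\ell$, and
$$C_{t'-ct}=\dv(h-c)\qquad(c\in\ell).$$
In particular $h$ has no poles, so it is a regular function on $Z$.

The function $h$ is transcendental over $k$. Indeed, some power $h^{p^e}$
lies in $F$. If $h$ were algebraic, this power would lie in $k$, and we
would get $h\in L\cap\kp=\ell$ by Lemma~\ref{model}(1). So
$h:Z\to\mathbb A^1_\ell$ is dominant, and its image contains a non-empty
open subset. The field $k$ is imperfect by (b), hence infinite, so the
image contains a rational point $c\in\ell$. Then $h-c$ vanishes somewhere
on $Z$, and $C_{t'-ct}\neq0$.
\end{proof}

\begin{rem}\label{choice}
If $X$ is proper, no nonzero effective divisor on $Y$ is linearly
equivalent to zero. The assertions on the vanishing of $C$ then hold for
\emph{every} effective $C$ with $K_Y+C\sim f^*K_X$. Without properness
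they can only hold for a suitable choice of $C$, as in
\cite[Theorem~4.2]{Tan18}; on the affine line, for instance, all divisors
are principal.
\end{rem}

The double conic of \cite[Example~4.3]{Tan18} shows the pencil of Step~3
explicitly.

\begin{ex}
Take $\ell=\mathbb F_2(\alpha,\beta)$ with $\alpha,\beta$ algebraically
independent, $k=\mathbb F_2(\alpha^2,\beta^2)$, and
$$X=\{\alpha^2x^2+\beta^2y^2=1\}\subset\mathbb A^2_k,\qquad
Z=\{\alpha x+\beta y=1\}\subset\mathbb A^2_\ell.$$
Then $L=F(\alpha)$ has degree two over $F$, and
$x\,\delta(\alpha)=y\,\delta(\beta)$. It follows that $\m^2=0$ and that
$V=\m$ has the basis $\delta(\alpha),\delta(\beta)$. The element
$t:=\beta\,\delta(\alpha)+\alpha\,\delta(\beta)$ satisfies
$\delta(\alpha)=yt$ and $\delta(\beta)=xt$.

Where $y\neq0$ we have $S=R\oplus R\alpha$, and $\tau_{\delta(\alpha)}$
sends the second coordinate function to $1$. So $C_t$ is zero there, and
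by symmetry it is zero where $x\neq0$. Therefore $C_t=0$, and
$$C_{a\delta(\alpha)+b\delta(\beta)}=\dv(ay+bx)
\qquad\text{for }(a,b)\in\ell^2\setminus\{0\}.$$
This divisor is one point of the line $Z$, except when
$(a:b)=(\beta:\alpha)$, where the point has moved to infinity. So the
choice of $t$ in Step~3 does matter when $X$ is not proper.
\end{ex}

\section{Divisibility by $p-1$}\label{s-div}

This section is not needed for the main theorem. We show that an explicit
$t$ gives the refinement of Patakfalvi and Waldron
\cite[Theorem~1.1]{PW} for the base change to $\kp$. The notation is that
of the proof of Theorem~\ref{main}.

\begin{prop}\label{div}
There is a nonzero $t\in V$ such that all coefficients of $C_t$ are
divisible by $p-1$.
\end{prop}

\begin{proof}
We may assume $\dim Z>0$. Since $L=F\ell$, there are
$a_1,\dots,a_r\in\ell$ such that the fields $F_i:=F(a_1,\dots,a_i)$
satisfy $[F_i:F_{i-1}]=p$ and $F_r=L$. Put
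$$t:=\delta(a_1)^{p-1}\cdots\delta(a_r)^{p-1}\in A.$$

Fix a point of codimension one on $Z$, with local ring $R_r$, and put
$R_i:=R_r\cap F_i$. These are discrete valuation rings, finite over the
local ring $R_0$ of $X$. For $R_{i-1}\subset R_i$, either the
ramification index or the residue degree is $p$. So $R_i$ has an
$R_{i-1}$-basis $1,z_i,\dots,z_i^{p-1}$, where $z_i$ is a uniformizer or
lifts a generator of the residue field extension. Write $a_i=P_i(z_i)$
with $P_i\in R_{i-1}[T]$ of degree less than $p$. Then
$c_i:=P_i'(z_i)$ is nonzero, because $a_i\notin F_{i-1}$.

Put $s_i:=\delta(z_1)^{p-1}\cdots\delta(z_i)^{p-1}$, with $s_0=1$. Since
$\delta(z_i)^p=\delta(z_i^p)$ and $z_i^p\in F_{i-1}$, induction and the
subring argument of Lemma~\ref{tau} show that $s_i\delta(x)=0$ for all
$x\in F_i$. After multiplication by $s_{i-1}$, the coefficients of $P_i$
can thus be moved across the tensor sign, and Taylor's formula gives
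$$s_{i-1}\delta(a_i)=s_{i-1}\delta(z_i)\bigl(c_i+\delta(z_i)w_i\bigr)
\qquad\text{for some }w_i\in L\otimes_FL.$$
Hence $s_{i-1}\delta(a_i)^{p-1}=c_i^{p-1}s_i$, and
$t=(c_1\cdots c_r)^{p-1}s_r$. In particular $t\in V$.

The monomials $z^e=z_1^{e_1}\cdots z_r^{e_r}$ with $0\leq e_i<p$ form an
$R_0$-basis of $R_r$. Expanding the product gives
$s_r=\sum_e d_e\otimes z^e$ with $d_e\in R_r$ and
$d_{(p-1,\dots,p-1)}=\pm1$. So $t\neq0$. Evaluating $\tau_t$ on the dual
basis shows that $(c_1\cdots c_r)^{p-1}$ generates $\mathcal I_t$ at the
chosen point.
\end{proof}

Thus $K_Y+(p-1)D\sim f^*K_X$ for an effective $\Z$-divisor $D$. If $X$ is
proper and $k$ is algebraically closed in $K(X)$, then Remark~\ref{choice}
shows that $D=0$ if and only if $X$ is geometrically normal.

\end{document}
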